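\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BH}{\mathbb H}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{Volumes, heights and energies of polarized fibrations\\[3pt]
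\large A short proof of Zhang's inequalities over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\to C$ be a fibration of a projective variety over a curve,
defined over a number field or a function field of one variable.
We give a short proof of Shou-Wu Zhang's height inequality for
relatively nef adelic line bundles on $X$. The proof consists of one
lemma on arithmetic volumes, applied twice, and is the same for all
ground fields. We then recover Zhang's lower bound for the local energy
at almost every embedding by a semicontinuity argument.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be an integral projective variety of dimension $d$ over a field
$K$, with a surjective morphism $f:X\to C$ onto a smooth projective
curve. Here $K$ is a number field, or $K=k(T)$ with $k$ an arbitrary
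field and $T$ a regular integral projective $k$-curve. Choose a nef
adelic line bundle $\bar A_0$ on $X$ with $A_0$ ample, and normalize it
to $\bar A=(A_0^d)^{-1/d}\bar A_0$, so that $A^d=1$.

Following Zhang \cite{Zh26a}, we call an adelic line bundle
\emph{strongly relatively nef} when it has the form $\bar M-f^*\bar N$,
with $\bar M$ and $\bar N$ nef and $N$ ample. We call $\bar L$
\emph{relatively nef} when, for one nef $\bar G$, all the bundles
$\bar L+\epsilon\bar G$ with $\epsilon\in\BQ_{>0}$ have this form.
Our main purpose is a new proof of the following theorem of \cite{Zh26a}.

\begin{maintheorem}[Zhang]\label{thm:height}
If an integrable adelic line bundle $\bar L$ on $X$ is relatively nef
and $L$ is nef, then
\[
 I_A(\bar L):=(d+1)L^d(\bar L\cdot\bar A^d)-\bar L^{d+1}\ \ge\ 0.
\]
Thus $\bar L^{d+1}\le0$ whenever $L^d=0$.
\end{maintheorem}

The theorem contains the Hodge index inequality of Faltings and Hriljac
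\cite{Fa84,Hr85} and the arithmetic Bogomolov--Gieseker inequality of
Moriwaki \cite{Mo94}; see \cite[\S1.4]{Zh26a}. Over a number field,
Zhang derives it from a new heat kernel estimate for analytic torsion,
the arithmetic Riemann--Roch theorem, a slope bound, two theorems of
de~Jong on alterations, and approximation by smooth Hermitian models.
Function fields are handled by a separate argument.

We work directly with adelic bundles and prove that
$\avol(\bar L)\ge\bar L^{d+1}$ when $\bar L=\bar M-f^*\bar N$ is
strongly relatively nef and $L$ is ample (Theorem~\ref{thm:volume}).
Theorem~\ref{thm:height} follows by subtracting a constant from
$\bar L$. Apart from the formal properties of intersection numbers, we
quote two standard theorems: the Siu--Yuan inequality and Fujita
approximation. Neither involves a fibration or relative positivity.
Applied to $\bar M-f^*\bar N$, the first gives only
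\[
 \avol(\bar L)\ \ge\ \bar L^{d+1}-\binom{d+1}{2}M_\eta^{d-1}\,\bar N^2,
\]
and the problem is to remove the last term. To do this we subtract
$f^*\bar N$ in many small steps, returning to a nef bundle after each
step by Fujita approximation. Because $C$ is a curve, the intermediate
bundles, shifted by a constant, behave like nef bundles in every
intersection number that contains the factor $f^*\bar N$. It follows
that the volume drops no faster than the self-intersection
(Lemma~\ref{lem:key}).

The combination of Siu's inequality with Fujita approximation comes from
the proofs of the differentiability of volumes by
Boucksom--Favre--Jonsson \cite{BFJ09} and Chen \cite{Ch11}. Boucksom
\cite[Appendix]{WN19} obtains Morse inequalities by integrating the
derivative of the volume along a segment. For Hermitian bundles whose
curvature is semipositive in all directions, an inequality between
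volume and self-intersection is Moriwaki's generalized Hodge index
theorem \cite[Theorem~6.2]{Mo09}. When the metrics are nef on the whole
of $X$ at every place, Zhang \cite[\S1.1]{Zh26b} deduces
$I_A(\bar L)\ge0$ from one application of the Siu--Yuan inequality.
What we add is Lemma~\ref{lem:key} and the observation that it applies
to relatively nef bundles.

The second main theorem of \cite{Zh26a} concerns the variation of $I_A$
at one place. Over a local field, with a semipositive metric on $A$,
the energy of two integrable metrics on $L$ is
\[
 \Psi(h_0,h)=\int_{X^\an}(h-h_0)
 \Bigl((d+1)L^dc_1(\bar A)^d-\sum_{i=0}^dc_1(L,h_0)^ic_1(L,h)^{d-i}\Bigr),
\]
where $h-h_0=-\log(|\cdot|_h/|\cdot|_{h_0})$. The relatively nef
metrics form a set $\BH^+(L)$, whose definition is recalled in
Section~\ref{ss:local}.

Let $K_0=\BQ$ and let $E$ be $\BC$ or a finite extension of $\BQ_p$;
or let $K_0=\BF_p(t)$ and let $E$ be a finite extension of
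$\BF_p((t))$. Suppose now that $f:X\to C$ is defined over a finitely
generated extension $F$ of $K_0$, with $X$ and $C$ smooth and
geometrically integral. Write $F=K(S)$, where $K/K_0$ is finite and $S$
is a smooth geometrically integral $K$-variety. A $K_0$-embedding
$\sigma:F\hookrightarrow E$ is an $E$-point of $S$ over the generic
point, and ``almost every $\sigma$'' refers to Haar measure in local
analytic coordinates on $S$. The polarizations $\bar A_\sigma$ of the
varieties $X_\sigma$ are assumed to be admissible
\cite[Definition~3.2.2]{Zh26a}. This means that they are the normalized
restrictions of a single nef model bundle $\bar A_0$, with $A_0$ ample,
on a spread of $X$ over $S$.

\begin{maintheorem}[Zhang]\label{thm:energy}
Suppose that the $\BQ$-line bundle $L$ on $X/F$ is nef and $f$-ample.
Outside one null set of embeddings $\sigma:F\hookrightarrow E$, the
function $\Psi_\sigma(h_0,\cdot)$ is bounded below on
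$\BH^+(L_\sigma)$ for each integrable metric $h_0$ on $L_\sigma$.
\end{maintheorem}

For Theorem~\ref{thm:energy} we keep Zhang's plan, which is to apply
Theorem~\ref{thm:height} at equidistributed parameters of bounded
height. We use it to bound a sum of local infima over several places,
as is done for nef metrics in \cite{Zh26b}. The infimum is
semicontinuous in the parameter, so the bound passes to the limit
measure. This makes the gluing lemmas
\cite[Lemmas~3.3.3 and~3.4.1]{Zh26a} unnecessary, and one argument
covers complex and nonarchimedean places.

\paragraph*{Notation and conventions.}
Varieties are integral. Line bundles have rational coefficients and are
written additively. Metrics are also written additively, through their
weights $-\log|\ell|$ in local frames $\ell$. Adelic line bundles and
their nefness are those of Yuan--Zhang \cite{YZ26}; all adelic bundles
below are integrable, and $L$ is the bundle underlying $\bar L$. The
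subscript $\eta$ denotes restriction to the generic fiber of $f$.

Arithmetic degrees are not divided by the degree of the ground field.
Local fields carry their Haar-normalized absolute values. Accordingly,
over $k(T)$ with $k$ finite, both intersection numbers and volumes are
multiplied by $\log\#k$. For a real number $c$, we denote by $[c]$ the
trivial bundle with weight $c$ at one fixed place of $K$ and weight zero
at the others. It is pulled back from a bundle of degree $c$ on
$\Spec K$, and it is nef if $c\ge0$.

\section{Volumes and heights of fibrations}\label{sec:heights}

We recall the facts on volumes that we need, prove a lemma comparing
the variations of volume and self-intersection, and deduce
Theorem~\ref{thm:height}. Normalizing $X$ changes neither the
hypotheses nor the numbers in that theorem, so $X$ is normal throughout
this section.

\subsection{Intersections and volumes}

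By a \emph{modification} of $X$ we mean a birational morphism $X'\to X$
with $X'$ normal and projective. Pullbacks to $X'$ preserve nefness and
intersection numbers and are omitted from the notation. For adelic
bundles $\bar H_i$ on a modification and $\bar N_1,\bar N_2$ on $C$, the
projection formula \cite[Chapter~4]{YZ26} reads
\begin{align}
 [c]\cdot\bar H_1\cdots\bar H_d&=c\,(H_1\cdots H_d),\label{eq:point}\\
 f^*\bar N_1\cdot f^*\bar N_2\cdot\bar H_1\cdots\bar H_{d-1}
 &=(\bar N_1\cdot\bar N_2)\,(H_{1,\eta}\cdots H_{d-1,\eta}).\label{eq:curve}
\end{align}

A section is \emph{small} if its norm is at most one everywhere, at
every place. We write $\bar P\le\bar D$ if a positive multiple of
$\bar D-\bar P$ has a nonzero small section. By
\cite[Proposition~4.1.1 and Lemma~5.2.13(b)]{YZ26}, for nef
$\bar H_1,\ldots,\bar H_d$ we have
\begin{equation}\label{eq:positive}
 \bar D\cdot\bar H_1\cdots\bar H_d\ge0
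 \qquad\text{if $\bar D$ is nef or $\bar D\ge0$.}
\end{equation}
The volume of $\bar D$ is
\[
 \avol(\bar D)=\lim_{m\to\infty}\frac{(d+1)!}{m^{d+1}}\,\widehat h^0(m\bar D),
\]
with $m$ sufficiently divisible. Here $\widehat h^0$ is the logarithm
of the number of small sections over a number field, and the
$k$-dimension of the space of small sections over $k(T)$. The volume is
nonnegative and increasing for $\le$. Since $X$ is normal, small
sections, and hence volumes, are unchanged by modifications.

The next two theorems hold on every normal projective $K$-variety of
dimension $d$.

\begin{theorem}[Siu--Yuan inequality]\label{thm:siu}
If $\bar P$ and $\bar Q$ are nef, then
\[
 \avol(\bar P-\bar Q)\ge\bar P^{d+1}-(d+1)\bar P^d\cdot\bar Q.
\]
\end{theorem}

\begin{theorem}[Fujita approximation]\label{thm:fujita}
If $\avol(\bar D)>0$, then $\avol(\bar D)$ is the supremum of
$\bar P^{d+1}$ over the nef bundles $\bar P\le\bar D$ on modifications.
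\end{theorem}

The geometric statements go back to Siu \cite{Si93} and Fujita
\cite{Fu94}, and the arithmetic ones are due to Yuan \cite{Yu08} and to
Chen and Yuan \cite{Ch10,Yu09}, respectively. For the adelic forms,
over both kinds of ground field, see
\cite[Theorems~5.2.2 and~5.2.8]{YZ26}.

\subsection{Variation of the volume}

We measure the excess of the volume over the self-intersection by
\[
 \delta(\bar D)=\avol(\bar D)-\bar D^{d+1}.
\]
Theorem~\ref{thm:siu} with $\bar Q=0$ shows that $\delta\ge0$ on nef
bundles. In this subsection $\bar U$ is a fixed nef adelic bundle
on $X$.

\begin{definition}
An adelic bundle $\bar D$ on $X$ is \emph{nef along $\bar U$} if there
is a nef bundle $\bar Q$ on $X$ such that
\[
 \bar U\cdot(\bar D-\bar Q)\cdot\bar H_1\cdots\bar H_{d-1}=0
\]
for all adelic bundles $\bar H_1,\ldots,\bar H_{d-1}$ on all
modifications of $X$.
\end{definition}

In other words, we may replace any factor $\bar D$ by $\bar Q$ in an
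intersection number containing $\bar U$. The condition is preserved by
rational convex combinations.

\begin{lemma}\label{lem:key}
If $\bar D$ and $\bar D+\bar U$ are nef along $\bar U$, then
\[
 \delta(\bar D)\ge\delta(\bar D+\bar U).
\]
\end{lemma}
\begin{proof}
For rational $t$, put
\[
 \bar D_t=\bar D+t\bar U,\qquad v(t)=\avol(\bar D_t),\qquad
 p(t)=\bar D_t^{d+1}.
\]
Then $p$ is a polynomial and $p'(t)=(d+1)\bar D_t^d\cdot\bar U$. We
claim that, for rational $t\in[0,1]$ and $\epsilon>0$,
\begin{equation}\label{eq:step}
 v(t-\epsilon)\ge v(t)-\epsilon p'(t).
\end{equation}
By convexity $\bar D_t$ is nef along $\bar U$; let $\bar Q$ be a nef
bundle as in the definition. Then
$p'(t)=(d+1)\bar Q^d\cdot\bar U\ge0$, which proves \eqref{eq:step} if
$v(t)=0$.

Suppose that $v(t)>0$, and let $\bar P\le\bar D_t$ be a nef bundle on a
modification. By \eqref{eq:positive},
\begin{align*}
 \bar D_t^d\cdot\bar U-\bar P^d\cdot\bar U
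 &=\sum_{i=0}^{d-1}(\bar D_t-\bar P)\cdot\bar D_t^i\cdot\bar P^{d-1-i}\cdot\bar U\\
 &=\sum_{i=0}^{d-1}(\bar D_t-\bar P)\cdot\bar Q^i\cdot\bar P^{d-1-i}\cdot\bar U\ \ge\ 0.
\end{align*}
Since $\bar P-\epsilon\bar U\le\bar D_{t-\epsilon}$,
Theorem~\ref{thm:siu} now gives
\[
 v(t-\epsilon)\ge\avol(\bar P-\epsilon\bar U)
 \ge\bar P^{d+1}-(d+1)\epsilon\,\bar P^d\cdot\bar U
 \ge\bar P^{d+1}-\epsilon p'(t).
\]
Taking the supremum over $\bar P$ proves \eqref{eq:step}, by
Theorem~\ref{thm:fujita}.

Finally, we take $\epsilon=1/n$ and add \eqref{eq:step} for
$t=1/n,2/n,\ldots,1$:
\[
 v(0)\ge v(1)-\frac1n\sum_{j=1}^np'(j/n).
\]
The Riemann sum tends to $p(1)-p(0)$. Hence $v(0)-p(0)\ge v(1)-p(1)$.
\end{proof}

\subsection{The height inequality}

We apply Lemma~\ref{lem:key} first with a bundle from $C$ and then with
a bundle from $\Spec K$.

\begin{theorem}\label{thm:volume}
If $\bar L$ is strongly relatively nef and $L$ is ample, then
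\[
 \avol(\bar L)\ge\bar L^{d+1}.
\]
\end{theorem}
\begin{proof}
Write $\bar L=\bar M-f^*\bar N$ with $\bar M,\bar N$ nef and
$\deg N>0$, and put $c=\bar N^2/\deg N\ge0$. On $C$ we then have
$\bar N\cdot([c]-\bar N)=0$.

\smallskip\noindent\emph{Removing the twist from the curve.}
Take $\bar U=f^*\bar N$ and $\bar D=\bar L+[c]$. The bundle
$\bar D+\bar U=\bar M+[c]$ is nef. Since
$\bar D-\bar M=f^*([c]-\bar N)$, formula \eqref{eq:curve} shows that
$\bar D$ is nef along $\bar U$. Lemma~\ref{lem:key} gives
\[
 \delta(\bar L+[c])\ge\delta(\bar M+[c])\ge0.
\]

\smallskip\noindent\emph{Removing the constant.}
Take $\bar U=[c]$ and $\bar D=\bar L$. As $L$ is ample, pullback from a
projective space provides a nef adelic bundle $\bar Q$ with $Q=L$. By
\eqref{eq:point}, every adelic bundle with underlying bundle $L$ is nef
along $[c]$. Lemma~\ref{lem:key} gives
$\delta(\bar L)\ge\delta(\bar L+[c])\ge0$.
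\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $\bar G$ be as in the definition of relative nefness. For rational
$\epsilon>0$, the bundle $\bar L+\epsilon(\bar G+\bar A_0)$ is strongly
relatively nef, its underlying bundle is ample, and the value of $I_A$
on it is a polynomial in $\epsilon$. We may therefore assume that
$\bar L$ is strongly relatively nef and $L$ is ample.

Let $b>\bar L\cdot\bar A^d$. Then $(\bar L-[b])\cdot\bar A^d<0$, so by
\eqref{eq:positive} no positive multiple of $\bar L-[b]$ has a nonzero
small section. Moreover $\bar L-[b]$ is strongly relatively nef: we add
$[b]$ to $\bar N$ if $b\ge0$, and $[-b]$ to $\bar M$ otherwise.
Theorem~\ref{thm:volume} and \eqref{eq:point} give
\[
 0=\avol(\bar L-[b])\ge(\bar L-[b])^{d+1}=\bar L^{d+1}-(d+1)\,b\,L^d.
\]
Letting $b$ decrease to $\bar L\cdot\bar A^d$ completes the proof.
\end{proof}

\section{Energies of fibrations}\label{sec:energies}

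The rest of the paper deduces Theorem~\ref{thm:energy} from
Theorem~\ref{thm:height}. In this section we show that the infimum of
the energy can be computed on differences of Fubini--Study metrics, and
we bound a sum of such infima over a global field. Both arguments are
adapted from \cite[Lemmas~2.1.1, 2.1.2 and~2.3.2]{Zh26a}. The varieties
$X$ and $C$ are now smooth and geometrically integral, and $L$ is
$f$-ample. We fix an ample $N$ on $C$ such that $M=L+f^*N$ is ample.

\subsection{Local metrics}\label{ss:local}

Let the ground field $E$ be $\BC$ or a nonarchimedean local field. All
metrics are continuous. A metric is \emph{semipositive} if its weights
are plurisubharmonic, when $E=\BC$, or if it is a uniform limit of nef
model metrics, when $E$ is nonarchimedean. It is \emph{integrable} if
it is a difference of semipositive metrics. A metric $h$ is
\emph{strongly relatively nef} if $h+f^*\psi$ is semipositive for some
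semipositive metric $\psi$ on an ample bundle on $C$. The set
$\BH^+(L)$ consists of the integrable metrics $h$ on $L$ for which there
is a semipositive metrized bundle $(G,\gamma)$ on $X$ making
$h+\epsilon\gamma$ strongly relatively nef for all
$\epsilon\in\BQ_{>0}$.

The number $\Psi(h_0,h)$ is the difference of the weights induced by $h$
and $h_0$ on the combination of Deligne pairings
\begin{equation}\label{eq:deligne}
 D_A(L)=(d+1)L^d\,\langle L,A,\ldots,A\rangle-\langle L,\ldots,L\rangle.
\end{equation}
We use the standard properties of these pairings
\cite[Theorem~8.16]{BE21}, \cite[\S4.2.2]{YZ26}. First, changing $h_0$
adds a finite constant to $\Psi(h_0,\cdot)$. Second, $\Psi$ is
polynomial along affine families of integrable metrized bundles. Third,
$\Psi(h_0,\phi-f^*\psi)$ is continuous under uniform convergence of
semipositive metrics $\phi,\psi$ on fixed bundles.

Sections $s_0,\ldots,s_l$ generating a multiple $rP$ of a bundle $P$
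define the \emph{Fubini--Study metric} $r^{-1}\log\max_i|s_i|$ on $P$.
Such metrics are semipositive and stable under sums. If $P$ is ample,
they are uniformly dense among the semipositive metrics on $P$
\cite[Theorems~7.1 and~7.8]{BE21}. (Over $\BC$ one often uses a
Euclidean norm in place of the maximum. The closure is the same, since
a norm is approximated by maxima of finitely many linear forms in
absolute value.)

Let $\CF(L)\subset\BH^+(L)$ be the set of metrics $\phi-f^*\psi$, where
$\phi$ and $\psi$ are Fubini--Study metrics on $L+mf^*N$ and $mN$ for
some integer $m\ge1$. We can increase $m$ by adding one Fubini--Study
metric on $N$ to both terms.

\begin{lemma}\label{lem:test}
For every integrable $h_0$, the function $\Psi(h_0,\cdot)$ has the same
infimum on $\CF(L)$ as on $\BH^+(L)$.
\end{lemma}
\begin{proof}
Let $h\in\BH^+(L)$, with $(G,\gamma)$ as above. Choose a rational
$\rho>0$ with $M-\rho G$ ample, and semipositive metrics $\phi_*$ on
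$M-\rho G$ and $\psi_*$ on $N$. For rational $0<t<1$,
\[
 (1-t)\Bigl(h+\frac{t\rho}{1-t}\,\gamma\Bigr)+t(\phi_*-f^*\psi_*)
\]
is a strongly relatively nef metric on $L$. It is affine in $t$ and
equals $h$ at $t=0$, so its energy tends to that of $h$. Thus we may
assume that $h$ is strongly relatively nef.

Let $\psi$ be a semipositive metric on an ample bundle $N'$ with
$h+f^*\psi$ semipositive. Adding to $\psi$ a semipositive metric on
$mN-N'$, for large $m$, we may take $N'=mN$. It remains to approximate
$h+f^*\psi$ and $\psi$ uniformly by Fubini--Study metrics on the ample
bundles $L+mf^*N$ and $mN$.
\end{proof}

\subsection{A lower bound at several places}

Now let the ground field $K$ be a global field, and let $\bar A$ be a
normalized nef adelic polarization. Generating sections defined over
$K$ give a Fubini--Study metric at every place, and together these form
a nef adelic bundle. Choose $\bar M$ and $\bar N$ in this way, and put
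$\bar L=\bar M-f^*\bar N=(L,h_0)$.

\begin{proposition}\label{prop:places}
If $L$ is nef, then for every finite set $\Sigma$ of nonreal places
of $K$,
\[
 \sum_{w\in\Sigma}\ \inf_{h\in\BH^+(L_w)}\Psi_w(h_{0,w},h)\ \ge\ -I_A(\bar L).
\]
\end{proposition}
\begin{proof}
For $w\in\Sigma$, choose $h_w=\phi_w-f^*\psi_w\in\CF(L_w)$, with the
same $m$ for all $w$. Define $\bar M'$ and $\bar N'$ by substituting
$\phi_w$ and $\psi_w$ for the metrics of $\bar M+(m-1)f^*\bar N$ and
$m\bar N$ at the places of $\Sigma$. Rescaling the defining sections,
we can add the same large constant to $\phi_w$ and $\psi_w$ without
changing $h_w$. We may thus assume that the new weights exceed the old
ones. Then $\bar M'$ and $\bar N'$ are model bundles with semipositive
metrics at all places and nonnegative heights at all algebraic points,
so they are nef.

Theorem~\ref{thm:height} therefore applies to
$\bar L'=\bar M'-f^*\bar N'$. Since $I_A$ is the arithmetic degree of
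\eqref{eq:deligne},
\[
 0\le I_A(\bar L')=I_A(\bar L)+\sum_{w\in\Sigma}\Psi_w(h_{0,w},h_w).
\]
The metrics $h_w$ were chosen independently, and Lemma~\ref{lem:test}
finishes the proof.
\end{proof}

\section{Families of fibrations}\label{sec:families}

We show that the infimum of the energy is semicontinuous in a family,
and that its average over the conjugates of a point of bounded height
is bounded. Equidistribution then gives local integrability, and hence
Theorem~\ref{thm:energy}.

\subsection{The infimum as a function of the parameter}\label{ss:infimum}

Let $K$ be a global field and $E$ its completion at a nonreal place.
Let $S$ be a smooth geometrically integral affine $K$-variety of
dimension $n$, and let $X\xrightarrow{f}C\to S$ be projective surjective
morphisms. We assume that $X$ and $C$ are smooth over $S$, with
geometrically integral fibers of dimensions $d$ and $1$. Let $\bar A_0$
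be a nef adelic bundle on $X$ which is ample on the fibers, normalized
to $\bar A$ with $A_s^d=1$.

Let $L=M-f^*N$, with $M$ and $N$ ample, and assume that $L$ is nef on
the generic fiber of $X\to S$. Give $M$ and $N$ adelic Fubini--Study
metrics defined by sections over $K$. For rational $\epsilon\in[0,1]$
and $s\in S(E)$, put
\[
 \bar L_\epsilon=(L_\epsilon,h_\epsilon)=\bar M-(1-\epsilon)f^*\bar N,
 \qquad
 e_\epsilon(s)=-\inf_{h\in\BH^+(L_{\epsilon,s})}\Psi_s(h_{\epsilon,s},h).
\]
Taking $h=h_{\epsilon,s}$ shows that $e_\epsilon(s)\in[0,+\infty]$.

\begin{lemma}\label{lem:lsc}
Each $e_\epsilon$ is lower semicontinuous on $S(E)$, and
$e_0\le\liminf_{\epsilon\downarrow0}e_\epsilon$.
\end{lemma}
\begin{proof}
Fix $s_0\in S(E)$ and $\phi-f^*\psi\in\CF(L_{\epsilon,s_0})$. Replacing
the sections that define $\phi$ and $\psi$ by high powers leaves these
metrics unchanged. By Serre vanishing, we may then lift the sections to
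$X_E$ and $C_E$. By properness, the lifts still generate the two bundles
over a Zariski neighborhood $V$ of $s_0$ in $S_E$. They define a metric
$h$ on $L_\epsilon$ over $V$ which extends $\phi-f^*\psi$ and restricts
to an element $h_s\in\CF(L_{\epsilon,s})$ for each $s\in V(E)$.

In a flat projective family, integrable metrics induce a continuous
metric on the Deligne pairing
\cite[Theorem~4.2.3 and \S4.6.2]{YZ26}. Hence
$s\mapsto\Psi_s(h_{\epsilon,s},h_s)$ is continuous, and
\[
 \liminf_{s\to s_0}e_\epsilon(s)\ge-\Psi_{s_0}(h_{\epsilon,s_0},\phi-f^*\psi).
\]
By Lemma~\ref{lem:test}, the supremum of the right side over
$\CF(L_{\epsilon,s_0})$ is $e_\epsilon(s_0)$.

For the second assertion, let $h\in\BH^+(L_s)$ and let $\psi_0$ be the
metric of $\bar N$ on $C_s$. Then
\[
 e_\epsilon(s)\ge
 -\Psi_s(h_{0,s}+\epsilon f^*\psi_0,\ h+\epsilon f^*\psi_0).
\]
The right side is a polynomial in $\epsilon$. We let $\epsilon$ tend to
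zero and take the supremum over $h$.
\end{proof}

For the next lemma, let $u:S\to\BA^n_K$ be an \'etale morphism and let
$\hgt$ be the standard Weil height on $\BA^n$. For a closed point
$x\in S$, we denote by $x(E)\subset S(E)$ the set of $K$-embeddings
$K(x)\hookrightarrow E$.

\begin{lemma}\label{lem:orbit}
Given $H>0$, there is a constant $B\ge0$ with the following property.
For each rational $\epsilon\in(0,1]$ there is a dense open
$U_\epsilon\subset S$ such that
\[
 \sum_{s\in x(E)}e_\epsilon(s)\le B\,[K(x):K]
\]
for all closed points $x\in U_\epsilon$ with $\hgt(u(x))\le H$.
\end{lemma}
\begin{proof}
The bundle $L_\epsilon=(1-\epsilon)L+\epsilon M$ is ample on the generic
fiber, hence on the fibers over a dense open set $U_\epsilon$. Let
$x\in U_\epsilon$. Since $K$ is dense in $E$, each $s\in x(E)$
identifies $E$ with a completion of $K(x)$, and distinct $s$ give
distinct places. Proposition~\ref{prop:places}, applied over $K(x)$
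with $\bar M+\epsilon f^*\bar N$ in place of $\bar M$, gives
\[
 \sum_{s\in x(E)}e_\epsilon(s)\le I_A(\bar L_\epsilon|_{X_x}).
\]
The Deligne pairings for $X\to S$ are adelic bundles on $S$, compatible
with base change \cite[Theorem~4.1.3]{YZ26}. The right side is therefore
the arithmetic degree of $D_A(\bar L_\epsilon)$ at $x$. Up to a fixed
normalizing factor, it is $[K(x):K]$ times the corresponding height
of $x$.

By multilinearity, $D_A(\bar L_\epsilon)$ is a polynomial in $\epsilon$
whose coefficients are finitely many fixed adelic bundles on $S$. Since
$u$ is generically finite, the height of any adelic bundle on $S$ is
$O(1+\hgt\circ u)$ on a dense open set. This is the usual comparison
with the height of a nef bundle whose geometric part is big
\cite[\S5.3]{YZ26}. We shrink $U_\epsilon$ so that the comparison holds
on it for every coefficient, and obtain a constant $B$ independent
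of $\epsilon$.
\end{proof}

\subsection{Extension to almost every point}

We keep the setting of Section~\ref{ss:infimum}. We need equidistributed
points of bounded height only on the affine line. At a finite place we
use the polynomial of Petsche--Stacy \cite{PS19}, as in
\cite[Lemma~3.4.3]{Zh26a}.

\begin{lemma}\label{lem:grid}
There are a compact set $\Omega\subset E$ with nonempty interior and
separable polynomials $P_j\in K[z]$, $j\ge1$, such that:
\begin{enumerate}
\item the set $R_j$ of all roots of $P_j$ lies in $\Omega$, and the
heights of these roots are bounded independently of $j$;
\item the uniform probability measures on $R_j$ converge weakly to a
measure $\lambda$ which is at least a positive multiple of Haar measure
on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $E=\BC$, take $\Omega$ to be the closed annulus with radii $1$
and $2$, and $P_j=\prod_{a=0}^{j-1}(z^j-2^a)$. The roots
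$2^{a/j}e^{2\pi ib/j}$, with $0\le a,b<j$, have absolute height at most
$\log2$. The limit measure is the image of Lebesgue measure on $[0,1]^2$
under $(y_1,y_2)\mapsto2^{y_1}e^{2\pi iy_2}$.

Otherwise, let $\varpi\in K$ be a uniformizer of $E$ and let $q$ be the
order of the residue field. Take $\Omega=\CO_E$ and let $P_j$ be the
$j$th iterate of $P(z)=(z^q-z)/\varpi$. By Hensel's lemma, $P$ maps each
class modulo $\varpi$ bijectively onto $\CO_E$, and it multiplies
distances within the class by $|\varpi|^{-1}$. By induction, $P_j$ has
exactly one root in each of the $q^j=\deg P_j$ classes modulo
$\varpi^j$. So $\lambda$ is Haar measure on $\CO_E$. Finally, an
inequality $\hgt(P(z))\ge q\hgt(z)-c$, with $c\ge0$, bounds the heights
of all roots by $c/(q-1)$.
\end{proof}

\begin{theorem}\label{thm:integrable}
The function $e_0$ is locally integrable on $S(E)$.
\end{theorem}
\begin{proof}
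Fix $s_0\in S(E)$. Shrinking $S$ around the image of $s_0$, we choose an
\'etale morphism $u:S\to\BA^n_K$. After a translation by a point of
$K^n$, we may assume that $u(s_0)$ is interior to $\Omega^n$. Then $u$
maps an open neighborhood $W\subset S(E)$ of $s_0$ isomorphically onto
an open subset of $E^n$ contained in $\Omega^n$. Let $H$ bound the
heights of the points of all the sets $R_j^n$, and take $B$ and
$U_\epsilon$ from Lemma~\ref{lem:orbit}.

For $\epsilon>0$, define $g_\epsilon$ on $E^n$ by
$g_\epsilon(u(s))=e_\epsilon(s)$ for $s\in W\cap U_\epsilon(E)$, and by
zero elsewhere. It is lower semicontinuous, because it extends a
nonnegative lower semicontinuous function on an open set by zero. The
equations $P_j(u_1)=\cdots=P_j(u_n)=0$ define a finite $K$-subscheme of
$S$ of degree at most $\deg(u)\,\#R_j^n$. Summing
Lemma~\ref{lem:orbit} over its closed points in $U_\epsilon$, and
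discarding the nonnegative terms outside $W$, we find
\[
 \frac1{\#R_j^n}\sum_{z\in R_j^n}g_\epsilon(z)\le B\deg(u).
\]
The integral of a nonnegative lower semicontinuous function is lower
semicontinuous under weak convergence of measures. Hence
$\int g_\epsilon\,d\lambda^{\otimes n}\le B\deg(u)$.

Let $\mu$ be Haar measure on $W$ in the coordinates $u$. The set
$W\setminus U_\epsilon(E)$ is $\mu$-null, as its image lies in a
hypersurface. Thus $\int_We_\epsilon\,d\mu$ is bounded independently of
$\epsilon$. By Lemma~\ref{lem:lsc} and Fatou's lemma,
\[
 \int_We_0\,d\mu\le\liminf_{i\to\infty}\int_We_{1/i}\,d\mu<\infty.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
There are finitely many $K_0$-embeddings $K\hookrightarrow E$, and we
fix one. Some finite extension $K'\subset E$ of $K$ is dense in $E$.
For $E=\BC$ we take $K(i)$. Otherwise, let $E_1$ be the maximal
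separable extension in $E$ of the closure of $K$. Krasner's lemma gives
a finite extension $K_1/K$ dense in $E_1$, which suffices if $E=E_1$.
If $[E:E_1]=p^r>1$, then $E=E_1^{1/p^r}$, because
$[E_1^{1/p}:E_1]=p$, and we take $K'=K_1^{1/p^r}$. Base change to $K'$
preserves the set $S(E)$, its null sets, the polarized fibers, and
nefness on the generic fiber. We may therefore assume that $E$ is a
completion of $K$.

As $L$ is $f$-ample, it is a difference $M-f^*N$ of ample bundles over
$F$. After shrinking $S$, the bundles $M$ and $N$ extend to ample
bundles on the spread carrying $\bar A_0$, and we are in the setting of
Section~\ref{ss:infimum}. By Theorem~\ref{thm:integrable}, the set
$\{e_0=+\infty\}$ is null. For every embedding $\sigma$ outside it,
$\Psi_\sigma(h_{0,\sigma},\cdot)$ is bounded below on
$\BH^+(L_\sigma)$. Any other integrable reference metric changes this
function by a finite constant.
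\end{proof}

\end{document}
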